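\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tGr}{\widetilde{\mathrm{Gr}}{}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Br}{\hat{B}_{\hat{A}_{d-1}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\yh}{\hat{y}}

\title[Braid symmetries of Grassmannians: a short proof]{A short proof of the braid group action on Grassmannian cluster algebras}
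\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster algebra, Grassmannian, braid group, weak separation.}
\subjclass[2020]{13F60}

\begin{document}

\begin{abstract}
Fraser proved that the extended affine braid group on $\gcd(k,n)$ strands acts on the open positroid stratum of $\Gr(k,n)$ by quasi-automorphisms of its cluster structure. We give a shorter proof. The braid relation follows from describing a product of two generators as a linear projection. Compatibility with the cluster structure follows from a maximality argument for weakly separated collections, which needs neither an explicit seed nor a sequence of mutations.
\end{abstract}

\maketitle

\section*{Introduction}

The clusters of a cluster algebra are produced recursively and are usually hard to list. Symmetries help, because each one turns known clusters into new ones. The evident symmetries of the Grassmannian $\Gr(k,n)$ are dihedral. When $d=\gcd(k,n)>1$, Fraser \cite[Theorem 5.3]{Braid} found many more. He constructed an action of the extended affine braid group on $d$ strands, and proved that it preserves the cluster structure up to monomials in the frozen variables.

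This paper gives a shorter proof of that result, stated in full as Theorem~\ref{thm:main}. The generator $\sigma_i$ modifies an $n$-tuple of vectors in the pairs of positions $\{j,j+1\}$ with $j\equiv i \bmod d$. One has to show that these maps satisfy the braid relations and that they respect the cluster structure.

For the relations, we observe that $\sigma_{i+1}\sigma_i$ carries a vector past its two neighbors by projecting it along the plane that they span. The map $\sigma_{i+1}$ does not disturb this projection, and the braid relation follows. No reduction to the case where $k$ divides $n$ is needed.

For the cluster structure, call a $k$-subset \emph{left} if it never contains the second member of a pair without the first. On the corresponding Pl\"ucker coordinates, $\sigma_i$ simply permutes indices. The original proof writes down one cluster of such coordinates, reaches it from the rectangular seed by square moves, and then matches two quivers through a case analysis of the frozen variables. We use instead the fact that being left is itself a weak separation condition: a non-frozen set is left exactly when it is weakly separated from the sets $\{j\}\cup[j+2,j+k]$. Consequently \emph{any} maximal weakly separated collection of left sets becomes an extended cluster once the missing frozen sets are added, and each added set changes just one exchange ratio. This statement and its mirror image give the theorem.

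We quote two pieces of background, both of which the original proof also uses. They are the formalism of quasi-homomorphisms and the standard description of Pl\"ucker seeds (Theorem~\ref{thm:seeds}). No lemma of \cite{Braid} is assumed.

\medskip

Organization: Sections~\ref{sec:quasi}--\ref{sec:braid} recall quasi-automorphisms, the Grassmannian cluster structure and the braid group. Section~\ref{sec:action} defines the action, states the theorem and proves it.

\medskip

\begin{center}
\textsc{Prior work}
\end{center}
The maps $\sigma_i$, the formula \eqref{eq:w} and the action on frozen variables are Fraser's. So is the idea of working with left sets. Our Lemma~\ref{lem:transport} reproves, for an arbitrary collection, what is shown for one collection in \cite[Lemmas 5.8 and 5.10]{Braid} and in the first step of \cite[Lemma 5.11]{Braid}. What we add is the treatment of the relations, and Lemma~\ref{lem:N} with Proposition~\ref{prop:complete}, which replace \cite[Lemma 5.9]{Braid} and the rest of \cite[Lemma 5.11]{Braid}.

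Our proof of the braid relation is modeled on the classical one for mutations of exceptional collections \cite{Bondal}. Cutting out a family of subsets by weak separation from a Grassmann necklace is an idea from \cite{OPS,DKK}. The effect of permuting indices on Pl\"ucker seeds is studied in general in \cite{FG,FSB}.

Later work has realized the action by Legendrian loops \cite{CG,Hughes}, related it to quantum affine algebras \cite{LP}, and studied its quantization \cite{CHL}. Cyclic rotations of general braid varieties are shown to be quasi-cluster maps in \cite{CGGLSS}, using the theory of weaves. We know of no earlier proof of Theorem~\ref{thm:main} shorter than the original.

\section{Quasi-automorphisms}\label{sec:quasi}

Let $\cA$ be the cluster algebra of a quiver, with its frozen variables inverted, and let $\bP$ be the group of Laurent monomials in those variables. Let $x$ be a mutable variable of a seed $\Sigma$. Its \emph{exchange ratio} $\yh_\Sigma(x)$ is the product of the tails of the arrows entering $x$, divided by the product of the heads of the arrows leaving $x$.

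\begin{defn}\label{def:quasi}
Let $\phi$ be an algebra automorphism of $\cA$ with $\phi(\bP)=\bP$. It is an \emph{orientation-preserving quasi-automorphism} if there are seeds $\Sigma,\overline\Sigma$ and a bijection $x\mapsto\bar x$ between their mutable variables such that
\[
\phi(x)\in\bP\,\bar x \qquad\text{and}\qquad \phi(\yh_\Sigma(x))=\yh_{\overline\Sigma}(\bar x) \qquad\text{for all } x.
\]
\end{defn}

This is \cite[Definition 2.1]{Braid} for bijective maps, with $\phi^{-1}$ as the quasi-inverse. The two conditions persist when $\Sigma$ and $\overline\Sigma$ are mutated at corresponding vertices. Such maps therefore form a group, and $x\mapsto\bar x$ defines a homomorphism from it to the orientation-preserving \emph{cluster modular group} $\cG^+$; see \cite[Sections 2, 3 and 6]{Quasi}. Here $\cG^+$ is the group of permutations of the cluster variables that preserve clusters, commute with mutation, and induce isomorphisms of mutable subquivers.

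\section{The cluster structure on the Grassmannian}\label{sec:gr}

Fix $2\le k<n$ and a $k$-dimensional complex vector space $V$ with a volume form $\det$. Exterior products are written by juxtaposition. We extend every tuple $v=(v_1,\dots,v_n)\in V^n$ to a sequence indexed by $\Z$ using
\[
v_{m+n}=(-1)^{k-1}v_m .
\]
Write $v_{[a,b]}=v_av_{a+1}\cdots v_b$, and write $\la v_{[a,b]}\ra$ for the span of $v_a,\dots,v_b$. If the product is nonzero, it determines the span.

For a $k$-subset $I\subset\Z/n$, the Pl\"ucker coordinate $\Delta_I(v)$ is the determinant of the vectors indexed by $I$, listed in increasing order within any window of $n$ consecutive integers. The sign above makes the choice of window irrelevant. The \emph{frozen sets} are the cyclic intervals $F_m=[m,m+k-1]$, and we put $f_m=\Delta_{F_m}$.

Let $(V^n)^\circ$ be the set of tuples at which no $f_m$ vanishes, so that any $k$ consecutive vectors form a basis. Its quotient by $\SL(V)$ is the cone $\tGr^\circ(k,n)$ over the open positroid stratum. The ring $\C[\tGr^\circ(k,n)]$ is generated by the $\Delta_I$ and the $f_m^{-1}$. The \emph{twisted cyclic shift} $\rho$ is given by $(\rho v)_m=v_{m+1}$, so $\rho^*\Delta_I=\Delta_{I+1}$.

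\subsection{Pl\"ucker seeds}
A \emph{crossing} of two $k$-subsets $I,J$ is a set of four points of $\Z/n$ that lie, in cyclic order, alternately in $I\setminus J$ and in $J\setminus I$. A collection of $k$-subsets is \emph{weakly separated} if no two of its members cross. A frozen set crosses nothing. Throughout, ``maximal'' means maximal under inclusion.

Let $\cC$ be any collection of $k$-subsets. For a $(k+1)$-subset $S$, put
\[
O_\cC(S)=\{a\in S : S\setminus a\in\cC\}.
\]
For $a\in O_\cC(S)$, let $a^+$ and $a^-$ be the cyclic successor and predecessor of $a$ in $O_\cC(S)$. For $I\in\cC$, define
\begin{equation}\label{eq:yhat}
\yh_\cC(I)=\prod_{\substack{a\notin I\\ S=I\cup a}}\frac{\Delta_{S\setminus a^+}}{\Delta_{S\setminus a^-}} .
\end{equation}
The factor indexed by $S$ is $1$ when $|O_\cC(S)|\le 2$.

\begin{thm}[{\cite{Scott,Postnikov}, \cite[Theorem 1.6 and Section 9]{OPS}}]\label{thm:seeds}
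The ring $\C[\tGr^\circ(k,n)]$ is a cluster algebra with frozen variables $f_1,\dots,f_n$. For every maximal weakly separated collection $\cC$, the coordinates $\Delta_I$ with $I\in\cC$ form the extended cluster of a seed $\Sigma(\cC)$. The exchange ratio of a non-frozen $\Delta_I$ in this seed is $\yh_\cC(I)$.
\end{thm}

Formula \eqref{eq:yhat} restates the usual rule for the quiver, as recalled in \cite[Section 3.1]{Braid}. Each $S$ with $|O_\cC(S)|\ge3$ contributes an oriented cycle through the members of $\cC$ that it contains, and these cycles supply all arrows at mutable vertices. The opposite convention for arrows inverts every exchange ratio and does not affect Definition~\ref{def:quasi}.

\section{The extended affine braid group}\label{sec:braid}

From now on $d=\gcd(k,n)\ge2$, and $\equiv$ denotes congruence modulo $d$. In particular $n\ge k+2$.

\begin{defn}
The group $\Br$ has generators $\rho$ and $\sigma_i$ for $i\in\Z/d$, and relations
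\begin{align}
\rho^{-1}\sigma_i\rho&=\sigma_{i+1}, \label{eq:rel1}\\
\sigma_i\sigma_h&=\sigma_h\sigma_i &&\text{if } h\not\equiv i,\,i\pm1, \label{eq:rel2}\\
\sigma_i\sigma_{i+1}\sigma_i&=\sigma_{i+1}\sigma_i\sigma_{i+1} &&\text{if } d\ge3. \label{eq:rel3}
\end{align}
\end{defn}

Eliminating $\sigma_d$ gives the presentation in \cite[Definition 4.2]{Braid}. See Remark~\ref{rmk:d2} for the case $d=2$.

\section{The action}\label{sec:action}

\begin{defn}[{\cite[Definition 5.2]{Braid}}]\label{def:sigma}
Let $v\in(V^n)^\circ$. For $j\in\Z$, define vectors $w_j$ and $u_j$ by
\begin{align*}
\{w_j\}&=(-v_j+\C v_{j+1})\cap\la v_{[j+2,j+k]}\ra,\\
\{u_j\}&=(-v_{j+1}+\C v_j)\cap\la v_{[j-k+1,j-1]}\ra.
\end{align*}
For all $j\equiv i$ simultaneously, the map $\sigma_i$ replaces $(v_j,v_{j+1})$ by $(v_{j+1},w_j)$, and the map $\sigma_i^-$ replaces $(v_j,v_{j+1})$ by $(u_j,v_j)$. The other vectors are unchanged.
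\end{defn}

Each line meets its hyperplane in exactly one point, because $k$ consecutive vectors form a basis. Explicitly,
\begin{equation}\label{eq:w}
w_j=\frac{\det(v_j\,v_{[j+2,j+k]})}{f_{j+1}}\,v_{j+1}-v_j .
\end{equation}
Lying on the stated lines is equivalent to the normalizations $v_{j+1}w_j=v_jv_{j+1}=u_jv_j$ used in \cite{Braid}. Since $d$ divides $n$, the new sequences again obey the sign rule of Section~\ref{sec:gr}.

\begin{thm}[Fraser]\label{thm:main}
Suppose that $d=\gcd(k,n)>1$.
\begin{enumerate}
\item The maps $\sigma_i$ and $\sigma_i^-$ are mutually inverse, $\SL(V)$-equivariant, regular automorphisms of $(V^n)^\circ$. They induce mutually inverse regular automorphisms of $\tGr^\circ(k,n)$.
\item The maps $\rho$ and $\sigma_i$ satisfy \eqref{eq:rel1}--\eqref{eq:rel3}. Thus $\Br$ acts on $(V^n)^\circ$ and on $\tGr^\circ(k,n)$.
\item Every $\sigma_i^*$ is an orientation-preserving quasi-automorphism of $\C[\tGr^\circ(k,n)]$, and pullback gives an antihomomorphism $\Br\to\cG^+$.
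\end{enumerate}
\end{thm}

All the linear algebra that we need is in the next lemma.

\begin{lem}\label{lem:wedge}
Let $v'=\sigma_iv$ and $j\equiv i$.
\begin{enumerate}
\item[(a)] If $a,b\not\equiv i$, then $v'_{[a+1,b]}=v_{[a+1,b]}$.
\item[(b)] We have $v'_{[j+1,j+k-1]}=\dfrac{f_j}{f_{j+1}}\,v_{[j+2,j+k]}$.
\item[(c)] We have $\sigma_i^*f_{j+1}=f_jf_{j+2}/f_{j+1}$, and $\sigma_i^*f_m=f_m$ for $m\not\equiv i+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The interval $[a+1,b]$ contains both or neither of $j$ and $j+1$, for each $j\equiv i$. Moreover $v'_jv'_{j+1}=v_jv_{j+1}$.

(b) By (a), the left side is $w_j\,v_{[j+2,j+k-1]}$. Its factors lie in $\la v_{[j+2,j+k]}\ra$, so it equals $c\,v_{[j+2,j+k]}$ for a scalar $c$. Multiplying on the left by $v_{j+1}$ gives $f_j=c\,f_{j+1}$.

(c) For the first formula, multiply (b) on the right by $v'_{j+k}=v_{j+k+1}$. The second is a case of (a).
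\end{proof}

\begin{rmk}\label{rmk:d2}
For $d=2$ the group has no relation of length three, and the range of indices printed in \cite[Definition 4.2]{Braid} must be read accordingly. Indeed, by (c) the map $\sigma_i^*$ swaps $f_{j+1}/f_j$ with $f_{j+2}/f_{j+1}$ for all $j\equiv i$. For $\Gr(2,4)$, the two generators therefore permute these four ratios by $(12)(34)$ and $(23)(41)$. These are distinct commuting involutions, so they do not satisfy such a relation.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The map $\sigma_i$ is regular by \eqref{eq:w}, and it preserves $(V^n)^\circ$ by Lemma~\ref{lem:wedge}(c). The reversal $(v_m)\mapsto(v_{2i+1-m})$ is an involution of $(V^n)^\circ$ that conjugates $\sigma_i$ to $\sigma_i^-$. So $\sigma_i^-$ is also a regular self-map, and to see that the two maps are inverse it suffices to check $\sigma_i^-\sigma_i=\mathrm{id}$.

Let $v'=\sigma_iv$ and $j\equiv i$. The vector $v_j$ lies on the line $-v'_{j+1}+\C v'_j$. It also lies in $\la v_{[j-k+2,j]}\ra$, which equals $\la v'_{[j-k+1,j-1]}\ra$ by Lemma~\ref{lem:wedge}(b). Hence $\sigma_i^-$ replaces $(v'_j,v'_{j+1})$ by $(v_j,v'_j)=(v_j,v_{j+1})$, as required.

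Both maps are $\SL(V)$-equivariant by definition. They descend to regular maps of $\tGr^\circ(k,n)$ because the coefficients in \eqref{eq:w}, and in its reversal, lie in $\C[\tGr^\circ(k,n)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Relation \eqref{eq:rel1} is a shift of indices. In \eqref{eq:rel2}, the two maps modify disjoint positions, and by Lemma~\ref{lem:wedge}(a) neither changes the hyperplanes used to define the other. So they commute.

Now let $d\ge3$. Both sides of \eqref{eq:rel3} modify only the triples in positions $j,j+1,j+2$ with $j\equiv i$. Fix such a $j$, and put $v'=\sigma_iv$ and $v''=\sigma_{i+1}v'$. Lemma~\ref{lem:wedge}(a) for $\sigma_i$ and Lemma~\ref{lem:wedge}(b) for $\sigma_{i+1}$ give
\[
H:=\la v_{[j+3,j+k+1]}\ra=\la v'_{[j+3,j+k+1]}\ra=\la v''_{[j+2,j+k]}\ra .
\]
Thus the left side of \eqref{eq:rel3} acts by
\[
(v_j,v_{j+1},v_{j+2})\overset{\sigma_i}{\longmapsto}(v_{j+1},w_j,v_{j+2})\overset{\sigma_{i+1}}{\longmapsto}(v_{j+1},v_{j+2},p)\overset{\sigma_i}{\longmapsto}(v_{j+2},q,p),
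\]
where $p$ and $q$ are the points of $H$ on the lines $-w_j+\C v_{j+2}$ and $-v_{j+1}+\C v_{j+2}$. We have $p\in v_j+\la v_{[j+1,j+2]}\ra$, and also $p\in\la v_{[j+2,j+k]}\ra\cap H=\la v_{[j+3,j+k]}\ra$. Therefore
\begin{equation}\label{eq:proj}
p \text{ is the projection of } v_j \text{ to } \la v_{[j+3,j+k]}\ra \text{ along } \la v_{[j+1,j+2]}\ra .
\end{equation}

On the right side of \eqref{eq:rel3}, the first $\sigma_{i+1}$ produces $(v_j,v_{j+2},q)$, with the same $q$. By Lemma~\ref{lem:wedge}(a), it changes neither subspace in \eqref{eq:proj}. The description of $\sigma_{i+1}\sigma_i$ just obtained, applied to $\sigma_{i+1}v$, now gives $(v_{j+2},q,p)$ again.
\end{proof}

\subsection{Compatibility with the cluster structure}

Fix $i$. From here on, $j$ ranges over the elements of $\Z/n$ with $j\equiv i$. Call the sets $\{j,j+1\}$ \emph{pairs}, and let $\pi$ be the involution of $\Z/n$ that swaps the two members of every pair. A $k$-subset $I$ is
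\[
\text{\emph{left} if } \ j+1\in I\Rightarrow j\in I \ \text{ for all } j, \qquad
\text{\emph{right} if } \ j\in I\Rightarrow j+1\in I \ \text{ for all } j.
\]
Thus $\pi$ is a bijection from the left sets to the right sets. Let $\cF$ be the collection of the frozen sets $F_{j+1}$. These are neither left nor right. Every other frozen set is both left and right, and is fixed by $\pi$.

\begin{lem}\label{lem:transport}
A collection $\cL$ of left sets is weakly separated if and only if $\pi\cL$ is. Moreover, for $I\in\cL$,
\[
\sigma_i^*\Delta_I=\Delta_{\pi I} \qquad\text{and}\qquad \sigma_i^*\,\yh_\cL(I)=\yh_{\pi\cL}(\pi I).
\]
\end{lem}

\begin{proof}
Compute $\Delta_I(\sigma_iv)$ in the window $[i,i+n-1]$. A pair contained in $I$ contributes $v_jv_{j+1}$, and a pair that meets $I$ only in $j$ contributes $v_{j+1}$. The other factors are unchanged. This proves the first formula.

Suppose that $I$ and $J$ are both left, or both right. Then no pair has one member in $I\setminus J$ and the other in $J\setminus I$. It follows that a crossing of $I$ and $J$ contains no pair, since the members of a pair would be cyclically adjacent in it. It also follows that $O_\cL(S)$ contains no pair, by taking $I=S\setminus j$ and $J=S\setminus(j+1)$.

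On a set containing no pair, $\pi$ preserves the cyclic order. So $\pi$ takes crossings to crossings, in both directions, and it maps $O_\cL(S)$ onto $O_{\pi\cL}(\pi S)$ in cyclic order. The remaining claims follow from this, the first formula and \eqref{eq:yhat}.
\end{proof}

To recognize left sets by weak separation, put
\[
N_j=\{j\}\cup[j+2,j+k].
\]
The two intervals begin at $j$ and $j+2$, and neither of these is the second member of a pair. Hence $N_j$ is left. Its image is $\pi N_j=[j+1,j+k-1]\cup\{j+k+1\}$.

\begin{lem}\label{lem:N}
A $k$-subset $I$ crosses $N_j$ if and only if $j\notin I$, $j+1\in I$ and $I\ne F_{j+1}$.
\end{lem}

\begin{proof}
Divide the circle into the four arcs
\[
\{j\},\qquad \{j+1\},\qquad [j+2,j+k],\qquad [j+k+1,j+n-1].
\]
The first and third make up $N_j$, so a crossing must take one point from each arc. Thus $I$ crosses $N_j$ exactly when it omits $j$, contains $j+1$, omits a point of the third arc, and contains a point of the fourth. Given the first two conditions and $|I|=k$, each of the last two says that $I\ne F_{j+1}$.
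\end{proof}

\begin{prop}\label{prop:complete}
Let $\cL$ be maximal among weakly separated collections of left sets, and let $\cR$ be maximal among weakly separated collections of right sets. Then $\cL\cup\cF$ and $\cR\cup\cF$ are maximal weakly separated collections. For non-frozen $I\in\cL$ and $J\in\cR$,
\begin{equation}\label{eq:complete}
\yh_{\cL\cup\cF}(I)=\yh_\cL(I)\prod_{j:\,N_j=I}\frac{f_j}{f_{j+1}},\qquad
\yh_{\cR\cup\cF}(J)=\yh_\cR(J)\prod_{j:\,\pi N_j=J}\frac{f_{j+1}}{f_{j+2}} .
\end{equation}
\end{prop}

\begin{proof}
The sets $F_j$ and $N_j$ are left, and they cross no left set (for $N_j$ this is Lemma~\ref{lem:N}). So they belong to $\cL$. The collection $\cC=\cL\cup\cF$ is weakly separated. A set that crosses no member of $\cC$ crosses no $N_j$, so by Lemma~\ref{lem:N} it is left or lies in $\cF$. In either case it belongs to $\cC$. Hence $\cC$ is maximal.

Next compare the factors of $\yh_\cC(I)$ and $\yh_\cL(I)$ indexed by a set $S\supset I$. They agree unless $S$ contains some $F_{j+1}$, so assume that it does.

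If $j\notin S$, then by Lemma~\ref{lem:N} the only other possible member of $\cC$ inside $S$ is $S\setminus(j+1)$. So $|O_\cC(S)|\le2$ and both factors are $1$.

If $j\in S$, then $S=[j,j+k]$. Since $n\ge k+2$, the only frozen sets inside $S$ are $F_j$ and $F_{j+1}$, so $O_\cC(S)=O_\cL(S)\cup\{j\}$. The new point $j$ is inserted between $j+k$ and $j+1$, which lie in $O_\cL(S)$ because they index $F_j$ and $N_j$. As $I\ne F_j$, the factor changes only if $I=N_j$. In that case its denominator changes from $f_j$ to $f_{j+1}$. This proves the first formula, as an identity of formal Laurent monomials in the symbols $\Delta_K$.

For $\cR$, relabel by the reflection $m\mapsto 2i+1-m$. It exchanges left and right sets and preserves crossings. It reverses cyclic orders, so it inverts \eqref{eq:yhat}. Finally, it takes $N_j,F_j,F_{j+1}$ to $\pi N_{j'},F_{j'+2},F_{j'+1}$, where $j'=2i-j-k\equiv i$. So it turns the statements about $\cL$ into those about $\cR$.
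\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By part (1), $\sigma_i^*$ is an algebra automorphism. By Lemma~\ref{lem:wedge}(c), it restricts to an involution of $\bP$, and
\begin{equation}\label{eq:ratio}
\sigma_i^*(f_j/f_{j+1})=f_{j+1}/f_{j+2}.
\end{equation}
Choose any $\cL$ as in Proposition~\ref{prop:complete}. By Lemma~\ref{lem:transport}, we may take $\cR=\pi\cL$. Theorem~\ref{thm:seeds} then provides seeds $\Sigma(\cL\cup\cF)$ and $\Sigma(\cR\cup\cF)$, and $\pi$ matches their non-frozen sets. For non-frozen $I\in\cL$, Lemma~\ref{lem:transport} together with \eqref{eq:complete} and \eqref{eq:ratio} gives
\[
\sigma_i^*\Delta_I=\Delta_{\pi I} \qquad\text{and}\qquad \sigma_i^*\,\yh_{\cL\cup\cF}(I)=\yh_{\cR\cup\cF}(\pi I).
\]
These are the conditions of Definition~\ref{def:quasi}. They also hold for $\rho^*$, which permutes the frozen variables and takes each $\Sigma(\cC)$ to $\Sigma(\cC+1)$. By part (2) and Section~\ref{sec:quasi}, pullback is therefore an antihomomorphism $\Br\to\cG^+$.
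\end{proof}

\begin{example}
For $\Gr(3,6)$ and $i=1$, the pairs are $\{1,2\}$ and $\{4,5\}$. Here $\cF=\{234,156\}$, $N_1=134$ and $N_4=146$. One choice of $\cL$ has non-frozen members $134,146,124,145$, which $\pi$ sends to $235,256,125,245$. At $N_1$, the two formulas \eqref{eq:complete} read
\[
\yh_{\cL\cup\cF}(134)=\frac{\Delta_{124}\Delta_{345}}{\Delta_{123}\Delta_{145}}\cdot\frac{\Delta_{123}}{\Delta_{234}},\qquad
\yh_{\cR\cup\cF}(235)=\frac{\Delta_{125}\Delta_{345}}{\Delta_{123}\Delta_{245}}\cdot\frac{\Delta_{234}}{\Delta_{345}} .
\]
The map $\sigma_1^*$ matches the first fractions by permuting indices, and the second fractions by \eqref{eq:ratio}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bondal} A.~I. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem{CG} R.~Casals and H.~Gao, \emph{Infinitely many Lagrangian fillings}, Ann. of Math. \textbf{195} (2022), 207--249.

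\bibitem{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. \textbf{38} (2025), 369--479.

\bibitem{CHL} W.~Chang, M.~Huang and J.-R. Li, \emph{Quasi-homomorphisms of quantum cluster algebras}, arXiv:2303.13030.

\bibitem{DKK} V.~Danilov, A.~Karzanov and G.~Koshevoy, \emph{The purity of set-systems related to Grassmann necklaces}, arXiv:1312.3121.

\bibitem{FG} M.~Farber and P.~Galashin, \emph{Weak separation, pure domains and cluster distance}, arXiv:1612.05387.

\bibitem{Quasi} C.~Fraser, \emph{Quasi-homomorphisms of cluster algebras}, Adv. in Appl. Math. \textbf{81} (2016), 40--77.

\bibitem{Braid} C.~Fraser, \emph{Braid group symmetries of Grassmannian cluster algebras}, Selecta Math. \textbf{26} (2020); arXiv:1702.00385. Numbering follows the arXiv version.

\bibitem{FSB} C.~Fraser and M.~Sherman-Bennett, \emph{Positroid cluster structures from relabeled plabic graphs}, Algebr. Comb. \textbf{5} (2022), 469--513.

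\bibitem{Hughes} J.~Hughes, \emph{Legendrian loops and cluster modular groups}, arXiv:2403.12951.

\bibitem{LP} J.-R. Li and E.~Park, \emph{Braid group actions on Grassmannians and extended crystals of type $A$}, arXiv:2410.09458.

\bibitem{OPS} S.~Oh, A.~Postnikov and D.~E. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. \textbf{110} (2015), 721--754.

\bibitem{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Scott} J.~Scott, \emph{Grassmannians and cluster algebras}, Proc. Lond. Math. Soc. \textbf{92} (2006), 345--380.

\end{thebibliography}

\end{document}
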